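\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{CSP}{Constraint satisfaction problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ab}{\alpha_{\mathrm{b}}}
\newcommand{\adat}{\alpha_{\mathrm{dAT}}}
\newcommand{\ars}{\alpha_*^{\mathrm{RS}}}
\newcommand{\acomb}{\alpha_{\mathrm{comb}}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Continuous and discontinuous transitions in the unsupervised classification of structured data}
\author{Claude}
\date{Autonomous unpublished manuscript}
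\maketitle

\begin{abstract}
The unsupervised classification of doublets asks for a hyperplane in $\mathbb{R}^n$ that splits none of $\alpha n$ random pairs of points with overlap $\rho$. A replica analysis by Pastore predicts that, for every $\rho$, the replica-symmetric phase ends continuously at an explicit de Almeida-Thouless line inside the SAT phase. In this paper I determine rigorously where this phase ends, for Gaussian doublets and every $\rho$. The predicted line is exact, and the transition continuous, for $\rho\le 3/4$. For $\rho\ge 0.97$ the prediction is false: the transition is discontinuous, and the de Almeida-Thouless line lies in the UNSAT phase. For every $\rho$ the SAT/UNSAT transition occurs strictly below the combinatorial curve conjectured to describe it, and I find its first two asymptotic terms as $\rho\to1$. The problem with a margin has the same two regimes. For patterns on the hypercube the prediction also fails near $\rho=1$, because they are not equivalent to Gaussian ones.
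\end{abstract}

\tableofcontents

\section{Introduction}

When the inputs of a classifier come in groups that must share a label, the groups constrain the classifier even if no label is given. The simplest model consists of $p=\alpha n$ doublets of points in $\mathbb{R}^n$ with overlap $\rho$. A hyperplane is admissible if it splits no doublet. The search for such a hyperplane is the unsupervised constraint satisfaction problem (uCSP) introduced in~\cite{PRL,PRE}, where its SAT/UNSAT transition was estimated by a combinatorial argument and by replicas.

Pastore~\cite{Pastore} studied the stability of the replica-symmetric (RS) solution. He found that the only stable one has zero overlap between replicas, and that it becomes unstable on the de Almeida-Thouless (dAT) line
\begin{equation}
\adat=\frac{(2\arcsin\rho+\pi)^2}{8(1-\rho^2)}\,.
\label{eq:dAT}
\end{equation}
From an expansion around this line he concluded that, for every $\rho$, a continuous transition to full replica symmetry breaking (RSB) takes place there, inside the SAT phase. He reached the same conclusion for unlabeled points classified with a margin. He left open the true SAT/UNSAT line, conjecturally equal to the combinatorial curve of~\cite{PRL,PRE}.

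An expansion around the dAT line cannot detect an earlier, discontinuous transition, such as the one predicted for the perceptron with large negative margin~\cite{Franz}. Here I replace it by a global criterion and prove that the criterion is exact. It confirms the line~\eqref{eq:dAT} for $\rho\le3/4$ and refutes it for $\rho\ge0.97$, the regime of nearly identical views of an object. I also disprove the conjecture on the SAT/UNSAT line for every $\rho$.

The rigorous theory of non-convex perceptrons has advanced recently. A variational formula is known for the spherical perceptron with a bounded continuous potential~\cite{OpenAI}; see~\cite{CM} for related results. Free energy fluctuations for even activations are studied up to criticality in~\cite{DGHL}. These works have one scalar field per pattern, whereas a doublet puts a hard constraint on two fields. To my knowledge they do not decide the order of the transition in the problems considered here.

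Several of my tools are borrowed. Locating a condensation transition through a planted model follows~\cite{CKPZ}. The planted model is solved by a discrete version of the adaptive interpolation of~\cite{BM,BKMMZ}. The treatment of hard constraints follows Talagrand~\cite{Talagrand}; see also~\cite{NS}. The bound on satisfiability uses the exponential form of Gordon's inequality, as in~\cite{Stojnic,MZZ}. I prove the versions of these arguments that are needed.

Sec.~\ref{sec:volumes} defines the model and states the main theorem. Secs.~\ref{sec:end}, \ref{sec:order} and~\ref{sec:sat} deal with the end of the RS phase, the order of the transition and the SAT/UNSAT line. Sec.~\ref{sec:margin} treats the margin problem, Sec.~\ref{sec:cube} treats hypercube patterns, and Sec.~\ref{sec:discussion} lists what remains open. Three technical proofs are in the appendices.

\section{Synaptic volumes and critical loads}
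\label{sec:volumes}

Let $X_1,X_2,\dots$ be independent $2\times n$ standard Gaussian matrices, with rows $g_1^\mu,g_2^\mu$, and let $p=\lfloor\alpha n\rfloor$. For $\rho=\cos\theta\in(-1,1)$ the doublets are
\[
\xi^\mu,\ \bar\xi^\mu=\cos(\theta/2)\,g_1^\mu\pm\sin(\theta/2)\,g_2^\mu\,.
\]
The patterns of~\cite{Pastore} are defined on the hypercube, but the replica computation there retains only their covariance, so it is the computation for this Gaussian ensemble. I return to the difference in Sec.~\ref{sec:cube}.

\begin{CSP}[uCSP]
Find a unit vector $w$ with $(w\cdot\xi^\mu)(w\cdot\bar\xi^\mu)>0$ for all $\mu\le p$.
\end{CSP}
\begin{CSP}[margin problem]
Given $\kappa>0$, find a unit vector $w$ with $|w\cdot g_1^\mu|>\kappa$ for all $\mu\le p$.
\end{CSP}

Both constraints read $X_\mu w\in K=\{x\in\mathbb{R}^2:|x_1|>a(x_2)\}$, with $a(x_2)=\tan(\theta/2)|x_2|$ or $a\equiv\kappa$. Let $G,G'$ be independent standard Gaussian vectors in $\mathbb{R}^2$, and put
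\[
\epsilon=\PP(G\notin K)\,,\qquad L=\one_K/(1-\epsilon)\,.
\]
For doublets $\epsilon=\theta/\pi$. With $\nu$ the uniform probability on the unit sphere, the volume of solutions and its normalized version are
\[
V_m=\nu\{w:X_\mu w\in K\text{ for all }\mu\le m\}\,,\qquad Z_m=V_m/(1-\epsilon)^m\,,
\]
so that $\E Z_m=1$. The RS phase of~\cite{Pastore} is the one where $n^{-1}\log V_p\to\alpha\log(1-\epsilon)$.

I write $\mean{\cdot}_m$ for the average over independent uniform solutions of the first $m$ constraints (over $\nu$ if there are none), and $R=w^1\cdot w^2$ for the overlap of two of them. ``With high probability'' (w.h.p.) means with probability tending to one. The positive constants $c,C$ do not depend on $n$.

Define
\begin{align*}
L_q(G)&=\E_{G'}L(\sqrt q\,G+\sqrt{1-q}\,G')\,,&\psi(q)&=\E[L_q\log L_q]\,,\\
S(q)&=\E\bigl[L(G)L(qG+\sqrt{1-q^2}\,G')\bigr]\,,& I(q)&=-\tfrac12[q+\log(1-q)]\,.
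\end{align*}
Since $L$ is even, its Hermite expansion shows that $S(q)=1+\chi q^2+\cdots$ is a power series in $q^2$ with non-negative coefficients, and that $\E L_q^2=S(q)$. The two loads to be compared are
\begin{equation}
\ab=\inf_{0<q<1}\frac{I(q)}{\psi(q)}\,,\qquad \adat=\frac1{2\chi}=\lim_{q\to0}\frac{I(q)}{\psi(q)}\,.
\label{eq:ab}
\end{equation}
The limit is computed in App.~\ref{app:psi}, and Eq.~\eqref{eq:S} below shows that it agrees with~\eqref{eq:dAT}. Since $\psi\le S-1$ and $I\ge q^2/4$, one has $0<\ab\le\adat$.

I call the transition at $\ab$ \emph{continuous} if, for every $\delta>0$, $\E\mean{\one\{|R|\ge\delta\}}_p\to0$ for all $\alpha>\ab$ close enough to $\ab$. I call it \emph{discontinuous} if there is $q_0>0$ such that:
\begin{itemize}
\item[(D1)] for every $\delta>0$, $\E\mean{\one\{\delta\le|R|\le q_0\}}_p\to0$ for all $\alpha>\ab$ close enough to $\ab$;
\item[(D2)] for every $\alpha>\ab$, $\ \liminf_n n^{-1}\sum_{\ab n\le m<\alpha n}\E\mean{\one\{|R|>q_0\}}_m>0$.
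\end{itemize}
In the second case overlaps larger than $q_0$ appear immediately above $\ab$, separated from zero by a gap.

Let $\alpha_*^-$ be the supremum of the loads at which the problem is SAT w.h.p., and $\alpha_*^+$ the infimum of those at which it is UNSAT w.h.p. For doublets the RS estimate of the threshold is $\ars=\pi/(\theta-\sin\theta)$~\cite{PRE,Pastore}. The combinatorial estimate $\acomb$ is the largest root of~\cite[Eq.~(4)]{PRL}
\begin{equation}
(\alpha+1)\log(\alpha+1)-\alpha\log\alpha+(\alpha-1)\log(1-\epsilon)=0\,.
\label{eq:comb}
\end{equation}
Finally, put
\begin{equation}
\alpha_1=\inf_{0<z<1}\frac{\log z}{\log\bigl[1-\epsilon+\frac{2z}{\pi}\arctan\bigl(z^{-1}\tan\frac\theta2\bigr)\bigr]}\,.
\label{eq:a1}
\end{equation}

\begin{theorem}\label{thm:main}
For the uCSP with Gaussian doublets and any $\rho\in(-1,1)$, the following hold.
\begin{itemize}
\item[(i)] If $\alpha\le\ab$, then $n^{-1}\log V_p\to\alpha\log(1-\epsilon)$ in probability. If $\alpha>\ab$, then $Z_p\le e^{-cn}$ w.h.p.
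\item[(ii)] If $\rho\le3/4$, then $\ab=\adat$ and the transition is continuous.
\item[(iii)] Whenever $\ab<\adat$, the transition is discontinuous. This is the case for $\rho\ge0.97$, where even $\alpha_*^+<\adat$.
\item[(iv)] $\ab<\alpha_*^-\le\alpha_*^+\le\alpha_1<\min\{\acomb,\ars\}$.
\item[(v)] Let $\Lambda=\log(1/\epsilon)$ and $J=-\sqrt{2/\pi}\int_{\mathbb{R}}\Phi\log\Phi$, with $\Phi$ the standard normal distribution function. As $\epsilon\to0$,
\[
\epsilon\ab=\Lambda+\log\Lambda+\tfrac12+\log J+o(1)\,,\qquad
\epsilon\alpha_*^+\le\Lambda+\log\Lambda+1+o(1)\,.
\]
In particular $\epsilon\alpha_*^\pm=\Lambda+\log\Lambda+O(1)$.
\end{itemize}
\end{theorem}

As $\rho\to1$ both transitions thus occur at loads of order $\epsilon^{-1}\log(1/\epsilon)$, while $\adat$ and $\ars$ are of order $\epsilon^{-2}$ and $\epsilon^{-3}$.

\section{The end of the RS phase}
\label{sec:end}

This section applies to both problems. In the planted model $\PP^*$ one draws $w^*$ from $\nu$, and then draws the $X_\mu$ independently, conditioned on $X_\mu w^*\in K$. The law of the patterns then has density $Z_p$ with respect to $\PP$. The next two statements are proved in Apps.~\ref{app:planted} and~\ref{app:one}.

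\begin{proposition}\label{prop:planted}
Under $\PP^*$, $n^{-1}\log Z_p$ converges in $L^2$ to
\[
F_\infty(\alpha)=\sup_{0\le q<1}\{\alpha\psi(q)-I(q)\}\,.
\]
In particular, the limit vanishes if and only if $\alpha\le\ab$.
\end{proposition}

\begin{lemma}\label{lem:one}
Fix $B>0$. Let $\mean{\cdot}$ be a probability measure with density at most $e^{Bn}$ with respect to $\nu$, and let $\ell=\mean{L(Xw)}$ for an independent pattern $X$. Then
\[
\PP(\ell\le t)\le Ct^c+Ce^{-cn}\qquad(t>0),
\]
with constants depending only on $B$ and $K$.
\end{lemma}

Fix $B=3-\ab\log(1-\epsilon)$ and put $\Log V=\max\{\log V,-Bn\}$. Let $V^\tau\ge V_p$ be the volume obtained by replacing $\one_K$ with $\max\{\one_K,\tau\}$, where $0<\tau<1$. Then
\begin{equation}
\lim_{\tau\to0}\limsup_n n^{-1}\E[\Log V^\tau-\Log V_p]=0\,.
\label{eq:soft}
\end{equation}
To see this, replace the factors one at a time. If the integral of the other $p-1$ factors is at most $e^{-Bn}$, the replacement does not change $\Log$. Otherwise these factors define a measure to which Lemma~\ref{lem:one} applies, and the change is at most $\min\{\log(1+C\tau/\ell),Bn\}$. Its mean is at most
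\[
\int_0^\infty\min\{1,C\tau^c(e^s-1)^{-c}\}\dd s+o(1)\,,
\]
and the integral vanishes as $\tau\to0$.

Changing one pattern changes $\log V^\tau$ and $\Log V^\tau$ by at most $\log(1/\tau)$. McDiarmid's inequality therefore applies to them under $\PP$. It also applies under $\PP^*$, because their law given $w^*$ does not depend on $w^*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\alpha\le\ab$. For any $\delta>0$ and large $n$, Proposition~\ref{prop:planted} gives
\[
\PP(Z_p\ge e^{-\delta n})\ge e^{-\delta n}\,\PP^*(|\log Z_p|\le\delta n)\ge\tfrac12e^{-\delta n}\,.
\]
Since $\delta$ is arbitrary, McDiarmid's inequality forces $\E\Log V^\tau\ge p\log(1-\epsilon)-o(n)$ for each $\tau$. By~\eqref{eq:soft} the same bound holds for $\E\Log V_p$. The variable $n^{-1}\Log V_p$ is bounded, and by Markov's inequality it is at most $\alpha\log(1-\epsilon)+o(1)$ w.h.p. Hence it converges to $\alpha\log(1-\epsilon)>-B$.

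Let $\alpha>\ab$, so that $F=F_\infty(\alpha)>0$. Choose $\tau$ with $\E V^\tau\le e^{nF/4}\E V_p$, and let $\mathcal A=\{V^\tau\ge e^{nF/2}\E V_p\}$. Then $\PP(\mathcal A)\le e^{-nF/4}$. Proposition~\ref{prop:planted} and McDiarmid's inequality give $\PP^*(\mathcal A^c)\le e^{-2cn}$. Therefore
\[
\PP(Z_p\ge e^{-cn})\le\PP(\mathcal A)+e^{cn}\PP^*(\mathcal A^c)\to0\,.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:one}, the increments $\Log V_m-\Log V_{m+1}$ have bounded second moments given the past. Sum them from $\lfloor\ab n\rfloor$ to $p$, and apply Chebyshev's inequality to the martingale part. For $\alpha>\ab$ close to $\ab$ this gives, w.h.p.,
\begin{equation}
\log Z_p\ge-C(\alpha-\ab)n\,,\qquad V_p\ge e^{-(B-1)n}\,,
\label{eq:stable}
\end{equation}
with $C$ independent of $\alpha$. In particular $\ab<\alpha_*^-$.

\section{Order of the transition}
\label{sec:order}

The overlap of two independent points drawn from $\nu$ has density at most $\sqrt n\,(1-q^2)^{(n-3)/2}$. So, for $m\le\alpha n$ and $f\ge0$,
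\begin{equation}
\E\bigl[Z_m^2\mean{f(R)}_m\bigr]\le C\sqrt n\int_{-1}^1f(q)\,e^{(n-3)\Gamma_\alpha(q)}\dd q\,,
\label{eq:second}
\end{equation}
where $\Gamma_\alpha(q)=\alpha\log S(q)+\tfrac12\log(1-q^2)$.

\subsection{Continuous transition on the dAT line}
\label{sec:cont}

In either problem, suppose that
\begin{equation}
S(q)<(1-q^2)^{-\chi}\qquad(0<q<1)\,.
\label{eq:criterion}
\end{equation}
Then $\Gamma_{\adat}(q)<0$ for $q\ne0$. At $\alpha=\adat$, Jensen's inequality gives $\E^*\log Z_p\le\log\E Z_p^2=o(n)$, so $\ab=\adat$ by Proposition~\ref{prop:planted}. Given $\delta>0$, one has $\Gamma_\alpha\le-c$ on $\{|q|\ge\delta\}$, uniformly for $\alpha$ near $\ab$. Markov's inequality with~\eqref{eq:second} and~\eqref{eq:stable} then shows that the transition is continuous. Theorem~\ref{thm:main}(ii) thus reduces to~\eqref{eq:criterion}.

For doublets,
\begin{equation}
S(q)=1+\frac{\arcsin^2q-\arcsin^2(\rho q)}{(\pi-\theta)^2}\,,\qquad\chi=\frac{1-\rho^2}{(\pi-\theta)^2}\,.
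\label{eq:S}
\end{equation}
This is a classical orthant probability~\cite{Cheng}, and the derivation is short. Let $T$ be the mean product of the signs of four Gaussian variables with covariance $\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)\otimes\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$, so that $S'=\partial_qT/[4(1-\epsilon)^2]$. By Gaussian integration by parts, the derivative of $T$ in the correlation $t$ of one pair is $4\pi^{-2}(1-t^2)^{-1/2}\arcsin t'$, where $t'$ is the conditional correlation of the other pair. Two pairs have $t=t'=q$, and two have $t=\rho q$, $t'=-\rho q$. Integrating from $S(0)=1$ gives~\eqref{eq:S}.

Put $b_l(x)=\prod_{j=1}^{l-1}(1+x/j)$ and $s_l=\sum_{j=0}^{l-1}\rho^{2j}$. The series of $\arcsin^2$ and the binomial series give
\[
S(q)=1+\chi\sum_{l\ge1}\frac{s_l}{b_l(1/2)}\frac{q^{2l}}l\,,\qquad
(1-q^2)^{-\chi}=1+\chi\sum_{l\ge1}b_l(\chi)\frac{q^{2l}}l\,.
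\]
It suffices to check $s_l/b_l(1/2)<b_l(\chi)$ for $l\ge2$.

If $|\rho|\le3/4$, then $\chi\ge7/(16\pi^2)>1/24$. The left side is at most $25/24$ for $l=2$, $481/480$ for $l=3$, and $256/245$ for $l\ge4$. The right side exceeds $25/24$ for $l=2$ and $17/16$ for $l\ge3$.

If $\rho<-3/4$, then $\pi-\theta<\pi/4$, so $\chi>8/\pi^2>1/2$. Hence $b_l(\chi)b_l(1/2)>b_l(1/2)^2\ge b_l(1)=l\ge s_l$. This proves (ii).

\subsection{Discontinuous transition below the dAT line}
\label{sec:disc}

In either problem, suppose $\ab<\adat$. The idea is that, below the dAT line, small overlaps alone cannot make the volume fall below its mean.

Fix $\alpha'\in(\ab,\adat)$ at which~\eqref{eq:stable} holds. There are $q_0,c_0>0$ with $\Gamma_{\alpha'}(q)\le-2c_0q^2$ for $|q|\le q_0$. Together with~\eqref{eq:second} and~\eqref{eq:stable}, this gives (D1).

For (D2) it is enough to take $\alpha\le\alpha'$. All estimates below are uniform in $m\le\alpha'n$. Define the deficit
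\[
D_n(m)=n^{-1}\bigl[m\log(1-\epsilon)-\E\Log V_m\bigr]\,.
\]

\emph{The deficit controls the small overlaps.} By~\eqref{eq:second} and Markov's inequality, w.h.p.\ $\mean{e^{c_0nR^2}\one\{|R|\le q_0\}}_m\le nZ_m^{-2}$. Jensen's inequality then gives
\[
c_0n\,\mean{R^2\one\{|R|\le q_0\}}_m\le\log(1+nZ_m^{-2})\,.
\]
Also $\Log V_m=\log V_m$ and $Z_m\le n$ w.h.p. Taking expectations of the bounded variables involved,
\begin{equation}
\E\mean{R^2}_m\le CD_n(m)+\E\mean{\one\{|R|>q_0\}}_m+o(1)\,.
\label{eq:RD}
\end{equation}

\emph{The overlaps control the growth of the deficit.} Condition on the first $m$ patterns, on the event $V_m\ge e^{-(B-1)n}$. The complement contributes $o(1)$, because the increments have bounded conditional means. The variable $\ell=\mean{L(X_{m+1}w)}_m$ has mean one and variance
\[
v=\mean{S(R)-1}_m\le C\mean{R^2}_m\,.
\]
One has $\Log V_m-\Log V_{m+1}+\log(1-\epsilon)=-\log\ell'$, where $\ell'=\max\{\ell,e^{-T_m}\}$ and $T_m\in[n-C,Bn]$ is determined by $V_m$. Since $\E\ell'\ge1$, the mean of $-\log\ell'$ is at most that of $\ell'-1-\log\ell'$. On $\{\ell\ge1/2\}$ the latter variable is at most $2(\ell-1)^2$. By Chebyshev's inequality and Lemma~\ref{lem:one}, the event $\{\ell<1/2\}$ contributes at most
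\[
\int_0^\infty\min\{4v,Ce^{-cs}\}\dd s+o(1)\,.
\]
Let $\omega(x)=x\log(e/x)$ on $[0,1]$ and $\omega(x)=1$ for $x>1$. This function is concave, non-decreasing and subadditive, and the bounds above give
\begin{equation}
n\,[D_n(m+1)-D_n(m)]\le C\,\omega\bigl(\E\mean{R^2}_m\bigr)+o(1)\,.
\label{eq:DR}
\end{equation}

Suppose the quantity in (D2) tends to zero along a subsequence. The increments of $D_n$ are $O(1/n)$, so along a further subsequence $D_n(\lfloor xn\rfloor)$ converges uniformly to a Lipschitz function $D(x)\ge0$. By part (i), $D(\ab)=0$. Eqs.~\eqref{eq:RD} and~\eqref{eq:DR} give
\[
D(x)\le C\int_{\ab}^x\omega(CD(y))\dd y\qquad(\ab\le x\le\alpha)\,.
\]
Since $\int_0^1\mathrm{d}x/\omega(x)=\infty$, Osgood's uniqueness lemma yields $D(\alpha)=0$. This contradicts part (i). So (D2) holds, which proves the first sentence of Theorem~\ref{thm:main}(iii).

\section{The SAT/UNSAT line}
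\label{sec:sat}

The following bound has the form of a one-step RSB estimate. Estimates of that type were computed with replicas in~\cite{PRE}.

\begin{proposition}\label{prop:unsat}
Let $M$ be concave, non-decreasing and differentiable on $(0,\infty)$, with $M(\beta)\ge\E\exp[-\dist(G,K)^2/(2\beta)]$. Then, for each fixed $\beta>0$,
\[
\PP(\mathrm{SAT})\le C\sqrt n\,M(\beta)^p\,(1+1/\beta)^{n/2}\,.
\]
\end{proposition}

\begin{proof}
Stack the patterns in a $2p\times n$ matrix $X$. Let $\gamma\in\mathbb{R}$, $g\in\mathbb{R}^{2p}$ and $h\in\mathbb{R}^n$ be independent standard Gaussians. For unit vectors $w,\lambda$, the covariance of $\lambda\cdot Xw+\gamma$ exceeds that of $\lambda\cdot g+h\cdot w$ by $(1-w\cdot w')(1-\lambda\cdot\lambda')$. This difference is non-negative and vanishes for $w=w'$. By Gordon's min-max comparison~\cite{Gordon},
\[
\inf_{w,\;u\in K^p}\max_\lambda\,[\lambda\cdot(Xw-u)+\gamma]
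\]
stochastically dominates $\dist(g,K^p)-|h|$. (Restrict $u$ to a ball and let its radius grow.) On the event SAT the displayed quantity equals $\gamma$. Thus, for $s>0$,
\begin{equation}
\PP(\mathrm{SAT})\,e^{s^2/2}\le\E e^{-s\dist(g,K^p)}\;\E e^{s|h|}\,.
\label{eq:gordon}
\end{equation}
Choose $s^2=1+2p(\log M)'(\beta)$. By concavity, $M(b)^p\le M(\beta)^pe^{(s^2-1)(b-\beta)/2}$ for all $b>0$. The identity
\[
e^{-sd}=\int_0^\infty\frac{s}{\sqrt{2\pi b}}\,e^{-s^2b/2-d^2/(2b)}\dd b
\]
then bounds the first expectation in~\eqref{eq:gordon} by $sM(\beta)^pe^{-(s^2-1)\beta/2}$. Since $2s|h|\le s^2(1+\beta)+|h|^2/(1+\beta)$, the second is at most $e^{s^2(1+\beta)/2}(1+1/\beta)^{n/2}$. The terms in $s^2$ cancel, and $s=O(\sqrt n)$.
\end{proof}

\subsection{Comparison with the earlier estimates}

For doublets the complement of $K$ consists of two wedges of angle $\theta$. In polar coordinates,
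\begin{equation}
\E e^{-\dist(G,K)^2/(2\beta)}=1-\epsilon+\frac2\pi\int_0^{\theta/2}\frac{\beta\dd\varphi}{\beta+\sin^2\varphi}=:M(\beta)\,,
\label{eq:M}
\end{equation}
which is concave and increasing. With $z=(1+1/\beta)^{-1/2}$ it equals the square bracket in~\eqref{eq:a1}. Hence $\alpha_*^+\le\alpha_1$. Note also that $M<1-\epsilon+z$.

Take $\alpha=\acomb$, which exceeds one, and $z=(1-\epsilon)/(\alpha-1)$. Then
\[
\alpha\log(1-\epsilon+z)-\log z=\alpha\log\alpha-(\alpha-1)\log(\alpha-1)+(\alpha-1)\log(1-\epsilon)\,.
\]
This is negative, by~\eqref{eq:comb} and the strict convexity of $x\log x$. Negativity forces $z<1$, and so $\alpha_1<\acomb$.

Next let $\zeta=\dist(G,K)^2/|G|^2$ and $y=1/\beta$. Then $M=\E(1+y\zeta)^{-1}$ and $\ars=1/(2\E\zeta)$. For small $y$,
\[
\ars\log M+\tfrac12\log(1+y)=-\frac{A(\theta)}{4\E\zeta}\,y^2+O(y^3)\,,\qquad A=(\E\zeta)^2+\E\zeta-2\E\zeta^2\,.
\]
One has $A(0)=A(\pi)=0$ and
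\[
A'(\theta)=\frac1\pi\sin^2\frac\theta2\,\Bigl[\frac{\theta-\sin\theta}\pi+\cos\theta\Bigr]\,.
\]
The bracket first decreases from $1$ and then increases to $0$, so it changes sign exactly once. Hence $A>0$ on $(0,\pi)$, and $\alpha_1<\ars$. This completes the proof of Theorem~\ref{thm:main}(iv).

The failure of the conjecture does not depend on its precise formulation. Eq.~\eqref{eq:comb} comes from an approximate solution of a recurrence, whose exact growth rate is $\min_{0<z\le1}[\alpha\log(1-\epsilon+z+\epsilon z^2)-\log z]$. Since $M<1-\epsilon+z$, the load at which this rate vanishes also exceeds $\alpha_1$.

The bound $\alpha_1$ also holds for the ensemble of~\cite{PRL}, where the doublets are uniform on the sphere with angle exactly $\theta$. Indeed, by rotation invariance, Gaussian doublets with parameter $\theta'<\theta$ can be coupled so that w.h.p.\ their directions lie on the arcs joining the spherical ones. It remains to let $\theta'\uparrow\theta$ in~\eqref{eq:M}.

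\subsection{The dAT line in the UNSAT phase}
\label{sec:datunsat}

In both problems one can use $M(\beta)=1-\epsilon+\sqrt\beta$ in Proposition~\ref{prop:unsat}. For doublets this follows from $z\le\sqrt\beta$. For the margin it follows by bounding the normal density by $(2\pi)^{-1/2}$. The choice $\beta=\alpha^{-2}$ shows that the problem is UNSAT w.h.p.\ if
\begin{equation}
\alpha\epsilon>1+\tfrac12\log(1+\alpha^2)\,.
\label{eq:simple}
\end{equation}
This gives the bound on $\alpha_*^+$ in Theorem~\ref{thm:main}(v). The expansion of $\ab$ is derived in App.~\ref{app:small}.

Put $u=(1-\epsilon)/\epsilon$. At the load $\alpha=u^2/j$, with $j\in\{1,2\}$, condition~\eqref{eq:simple} reads
\[
f_j(u):=\frac{u^2}{j(1+u)}-1-\tfrac12\log(1+u^4/j^2)>0\,.
\]
For $u\ge5$ one has $f_j'\ge35/72-2/5>0$. If $\rho\ge0.97$, then $\theta<1/4$, so $\epsilon<0.08$ and $u>11.5$. Moreover $f_2(11.5)>5.29-1-4.2>0$. Hence
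\[
\ab<\alpha_*^+\le\frac{u^2}2=\frac{(\pi-\theta)^2}{2\theta^2}<\frac{(\pi-\theta)^2}{2\sin^2\theta}=\adat\,,
\]
which completes the proof of Theorem~\ref{thm:main}(iii).

\section{The problem of learning with a margin}
\label{sec:margin}

\begin{theorem}
For the margin problem, statements (i) and (v) of Theorem~\ref{thm:main} hold, and $\ab<\alpha_*^-$. If $\kappa\ge1$, then $\ab=\adat$ and the transition is continuous. If $\kappa\le0.2$, then $\alpha_*^+<\adat$ and the transition is discontinuous.
\end{theorem}

\begin{proof}
The first sentence is covered by Sec.~\ref{sec:end}, Eq.~\eqref{eq:simple} and App.~\ref{app:small}. Put $t=\kappa^2$, $x=tq/(1+q)$, $y=tq/(1-q^2)$ and $s=\sqrt{1-q^2}$. Differentiating the bivariate normal distribution in its correlation gives
\begin{equation}
S'(q)=\frac{e^{x-t}(1-e^{-2y})}{\pi(1-\epsilon)^2s}\,,\qquad\chi=\frac{te^{-t}}{\pi(1-\epsilon)^2}\,.
\label{eq:Smargin}
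\end{equation}
So $1/(2\chi)$ is the dAT line found in~\cite{Pastore}. Mills' inequality gives $\chi>t^2/2$.

Let $\kappa\ge1$. Then
\[
ys-x=\frac{tq(1+q-s)}{s(1+q)}\ge\frac{q^2}{1+s}=1-s\,,
\]
that is, $(1+y)s\ge1+x$. Using $1-e^{-2y}\le2y/(1+y)$ and $e^x/(1+x)\le e^{x^2/2}<e^{\chi q^2}$,
\[
S'(q)\le\frac{2\chi q}{1-q^2}\,\frac{e^x}{1+x}<2\chi q\,(1-q^2)^{-\chi-1}\,.
\]
Integration gives~\eqref{eq:criterion}, and Sec.~\ref{sec:cont} applies.

Let $\kappa\le0.2$. Then $\epsilon<0.16$, so $u>5.25$, and $f_1(5.25)>4.41-1-3.4>0$. Thus $\alpha_*^+\le u^2$. Since $\epsilon>\sqrt{2/\pi}\,\kappa e^{-\kappa^2/2}$, one has $u^2<\adat$, and Sec.~\ref{sec:disc} applies.
\end{proof}

\section{Patterns on the hypercube}
\label{sec:cube}

Now let $\xi^\mu$ be uniform on $\{-1,1\}^n$, and obtain $\bar\xi^\mu$ by flipping a uniformly random set of $\lfloor\delta n\rfloor$ coordinates, where $\delta=(1-\rho)/2$. I keep the notation $\epsilon=\theta/\pi$. The RS prediction fails far below the dAT line in this ensemble too, but in the opposite direction, because a hyperplane can put a finite weight on one coordinate.

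\begin{theorem}
Let $\rho$ be close enough to $1$, and let $\alpha=\epsilon^{-3/2}$, so that $\alpha<\adat$ and the Gaussian problem is UNSAT. For hypercube doublets, w.h.p.,
\[
n^{-1}\log V_p\ge-\tfrac34\log(1/\epsilon)-C>\alpha\log(1-\epsilon)+1\,,
\]
with $C$ an absolute constant.
\end{theorem}

\begin{proof}
Change the signs of the doublets so that $\xi_1^\mu=1$. The set $\mathcal B=\{\mu:\bar\xi_1^\mu=-1\}$ has size at most $m=\lceil2\delta p\rceil$ w.h.p., and $m\log(ep/m)=O(\epsilon^{1/2}\Lambda)\,n$. Let $A,\bar A$ be the $(n-1)\times p$ matrices of the remaining coordinates.

Condition on the flipped sets. For a unit vector $\lambda$, the norms $|A\lambda|$ and $|(A-\bar A)\lambda|$ are convex $2$-Lipschitz functions of independent signs. Their second moments are $n-1$ and at most $4\delta n$. Apply Talagrand's convex concentration inequality, with a union bound over a net of $e^{Cm\log(ep/m)}$ sparse vectors. For small $\epsilon$, w.h.p.\ every $2m$-sparse $\lambda$ satisfies
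\[
\bigl||A\lambda|^2-n|\lambda|^2\bigr|\le\eta n|\lambda|^2\,,\qquad|(A-\bar A)\lambda|\le\eta\sqrt n\,|\lambda|\,,\qquad\eta=1/100\,.
\]
As in compressed sensing~\cite{CRT}, sort the entries of an arbitrary $\lambda$ and cut it into blocks of size $m$. The norms of the blocks sum to at most $N(\lambda)=|\lambda|+\|\lambda\|_1/\sqrt m$. Hence
\begin{equation}
|A\lambda|^2\ge n\bigl(|\lambda|^2-\eta N(\lambda)^2\bigr)\,,\qquad|(A-\bar A)\lambda|\le\eta\sqrt n\,N(\lambda)\,.
\label{eq:RE}
\end{equation}

I claim that some $w_0=(1,u)$ with $|u|\le1$ has scalar product at least $1/2$ with all $2p$ points. By the minimax theorem it suffices that, for all $\lambda',\lambda''\ge0$ and $\lambda=\lambda'+\lambda''$,
\[
|A\lambda'+\bar A\lambda''|\ge2\sum_{\mu\in\mathcal B}\lambda''_\mu-\tfrac12\|\lambda\|_1\,.
\]
The right side is at most $2\sqrt m|\lambda|-\frac12\|\lambda\|_1$. If it is positive, then $N(\lambda'')\le N(\lambda)\le5|\lambda|$. By~\eqref{eq:RE} the left side is then at least $\frac12\sqrt n|\lambda|\ge2\sqrt m|\lambda|$. This proves the claim.

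Let $\mathcal P$ be the set of $v$ such that all $|v\cdot\xi^\mu|$, $|v\cdot\bar\xi^\mu|$ and $\sqrt n|v_j|$ are below $1/2$. The set $w_0+\mathcal P$ lies in the cone of solutions and in the ball of radius $2$. Under the centered Gaussian measure with variance $1/(16\alpha n)$ per coordinate, each of the $2p+n$ slabs has mass at least $1-1/(4\alpha)$. By \v{S}id\'ak's inequality~\cite{Sidak} the mass of $\mathcal P$ is at least the product of these masses, which exceeds $e^{-n}$. Its volume is therefore at least $e^{-n}(\pi/(8\alpha n))^{n/2}$. The ball has volume at most $(8\pi e/n)^{n/2}$, so $V_p\ge(c/\sqrt\alpha)^n$. The second inequality follows from $\alpha\log(1-\epsilon)\le-\epsilon^{-1/2}$.
\end{proof}

\section{Discussion and outlooks}
\label{sec:discussion}

For Gaussian data the RS phase of~\cite{Pastore} ends exactly at the load $\ab$ of Eq.~\eqref{eq:ab}, and always strictly inside the SAT phase. The dAT line is the $q\to0$ endpoint of the minimization that defines $\ab$. It gives the transition when the two points of a doublet are not too close, or when the margin is large enough. For nearly coincident points or a small margin the overlap jumps, as in a random first order transition.

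This bears on a question raised in~\cite{Pastore}, where the slopes of the order parameter on the dAT line were found to have different limits as $\rho\to1$ and $\kappa\to0$. Both limits are taken in the UNSAT phase, so neither describes a set of solutions.

Several questions remain open. For $3/4<\rho<0.97$ Eq.~\eqref{eq:ab} still gives the transition, but I have not located the change of order or shown that it happens only once. I have neither proved nor excluded full RSB at larger loads; near $\rho=1$ it could arise through a later Gardner transition, as in~\cite{Franz}. The exact SAT/UNSAT line at fixed $\rho$ and the phase diagram on the hypercube are also not determined here.

\appendix

\section{The planted model}
\label{app:planted}

\subsection{Properties of $\psi$}
\label{app:psi}

Let $f(t,x)=\E L(x+\sqrt{1-t}\,G)$. Evaluated along a planar Brownian motion, $f$ and $\nabla f$ are martingales for $t<1$. It\^o's formula gives $\psi'(t)=\frac12\E[|\nabla f|^2/f]$. The map $(a,b)\mapsto|b|^2/a$ is convex, so $\psi'$ is non-decreasing. Thus $\psi$ is non-decreasing and convex, and it is $C^1$ on $[0,1)$. It is continuous at $1$, because $L_q\to L$ in $L^2$ and $L$ is bounded.

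For $x\ge0$ one has $|x\log x-(x-1)-\frac12(x-1)^2|\le|x-1|^3$. Gaussian hypercontractivity gives $\|L_q-1\|_3\le\|L_{2q}-1\|_2=O(q)$. Hence $\psi(q)=\chi q^2/2+O(q^3)$, which proves the limit in~\eqref{eq:ab}.

\subsection{Concentration of the overlap}

Add the observation $Y_t=tw^*+W_t$, where $W$ is an independent Brownian motion in $\mathbb{R}^n$. With $t=nr$, put
\[
H(m,r)=\frac1n\log\int\prod_{\mu\le m}L(X_\mu w)\,e^{Y_t\cdot w-t/2}\,\nu(\mathrm{d}w)\,,\qquad F(m,r)=\E^*H(m,r)\,.
\]
In this appendix $\mean{\cdot}$ is the corresponding Gibbs measure, which is the posterior law of $w^*$. Let $\hat w_t$ and $\Sigma_t$ be its mean and covariance, and let $Q(m,r)=\E^*|\hat w_t|^2$. All estimates are uniform in $m\le p$ and $r\le\bar r$, for any fixed $\bar r$.

The standard filtering equations read
\begin{equation}
\mathrm{d}(nH)=\hat w_t\cdot\mathrm{d}\tilde W_t+\tfrac12|\hat w_t|^2\dd t\,,\qquad\mathrm{d}\hat w_t=\Sigma_t\dd\tilde W_t\,,
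\label{eq:filter}
\end{equation}
where $\tilde W_t=Y_t-\int_0^t\hat w_s\dd s$ is a Brownian motion. Hence
\begin{equation}
\partial_rF=Q/2\,,\qquad\partial_rQ=n\,\E^*\|\Sigma_t\|_{\mathrm{HS}}^2\ge0\,.
\label{eq:dr}
\end{equation}

Next, $\Var H\le C/n$. By rotation invariance one may condition on $w^*$, and then use the Efron-Stein inequality. The function $nH$ is $1$-Lipschitz in $W_t$, which therefore contributes at most $t$. Removing pattern $\mu$ changes $nH$ by $\log\ell$, where $\ell$ is the average of $L(X_\mu w)$ under the posterior without that pattern. Given the other observations, $X_\mu$ has density $\ell$ with respect to the Gaussian law. So each pattern contributes at most $\E[\ell\log^2\ell]\le C$.

Integrate~\eqref{eq:filter} over $[t,t+n\eta]$. Since $\hat w$ is a martingale bounded by one,
\[
\Bigl\||\hat w_t|^2-\frac2\eta[H(m,r+\eta)-H(m,r)]\Bigr\|_2\le2\sqrt{Q(m,r+\eta)-Q(m,r)}+\frac2{\sqrt{n\eta}}\,.
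\]
Take $\eta=n^{-1/4}$. The increment of $Q$ has integral at most $\eta$ in $r$. With the variance bound, this shows that the standard deviation of $|\hat w_t|^2$, integrated over $[0,\bar r]$, tends to zero. Moreover,
\[
\mean{(R-|\hat w_t|^2)^2}=\|\Sigma_t\|^2_{\mathrm{HS}}+2\hat w_t\cdot\Sigma_t\hat w_t\le3\|\Sigma_t\|_{\mathrm{HS}}\,,
\]
and $\int\E^*\|\Sigma_t\|^2_{\mathrm{HS}}\dd r\le1/n$ by~\eqref{eq:dr}. Therefore
\begin{equation}
\int_0^{\bar r}\E^*\mean{|R-Q(m,r)|}\dd r\to0\,.
\label{eq:conc}
\end{equation}

\subsection{Adding a pattern}

For every $\eta>0$ there is $C_\eta$ with the following property. For any probability measure $\mean{\cdot}$ on the sphere, any $q\in[0,1]$ and $\ell=\mean{L(Xw)}$ with $X$ standard Gaussian,
\begin{equation}
|\E[\ell\log\ell]-\psi(q)|\le\eta+C_\eta\mean{|R-q|}\,.
\label{eq:clt}
\end{equation}
Indeed, $\ell$ and $L_q$ are bounded, so by polynomial approximation it suffices to compare their moments. One has $\E\ell^j=\mean{\E\prod_{i\le j}L(Xw^i)}$. The inner expectation depends only on the Gram matrix of $w^1,\dots,w^j$. It is uniformly continuous in that matrix, as one sees by approximating $L$ in $L^1$ with bounded continuous functions. When all off-diagonal entries equal $q$, its value is $\E L_q^j$. This proves~\eqref{eq:clt}.

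The increment $\Delta(m,r)=n[F(m+1,r)-F(m,r)]$ is the planted mean of $\E_X[\ell\log\ell]$. So~\eqref{eq:conc} and~\eqref{eq:clt} give
\begin{equation}
\int_0^{\bar r}|\Delta(m,r)-\psi(Q(m,r))|\dd r\to0\,.
\label{eq:incr}
\end{equation}

\subsection{Interpolation}

With no patterns, $|Y_{nr}|/n\to\sqrt{r(1+r)}$, and Laplace's method gives
\begin{equation}
F(0,r)\to F_0(r)=\tfrac12[r-\log(1+r)]=\max_{0\le q<1}\{rq/2-I(q)\}\,.
\label{eq:F0}
\end{equation}
The convergence is locally uniform, because $F$ is Lipschitz in $r$.

Let $U:[0,1]\to[0,U_0]$ be continuous and non-decreasing, and let $0<\delta<1$. For $s\in[0,\delta]$ define, downwards from $r_p=s$,
\[
Q_m=Q(m,r_{m+1})\,,\qquad u_m=U(Q_m)\,,\qquad r_m=r_{m+1}+2u_m/n\,.
\]
By~\eqref{eq:dr}, $n[F(m+1,r_{m+1})-F(m,r_m)]$ differs from $\psi(Q_m)-u_mQ_m$ by at most $e_m(r_{m+1})$, where
\[
e_m(r)=|\Delta(m,r)-\psi(Q(m,r))|+U_0[Q(m,r+2U_0/n)-Q(m,r)]\,.
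\]
Since $Q$ and $U$ are non-decreasing, each map $s\mapsto r_m$ is increasing and does not contract distances. With $\bar r=1+2\alpha U_0$, Eq.~\eqref{eq:incr} gives
\[
\int_0^\delta e_m(r_{m+1})\dd s\le\int_0^{\bar r}e_m(r)\dd r=o(1)\,.
\]
So for some $s$ the average error is $o(1)$. Summing over $m$, and writing $\bar u=p^{-1}\sum_{m<p}u_m$,
\begin{equation}
F(p,0)=F_0(2\alpha\bar u)+\frac1n\sum_{m<p}[\psi(Q_m)-u_mQ_m]+O(\delta)+o(1)\,.
\label{eq:sum}
\end{equation}

For the lower bound, fix $q<1$ and take $U\equiv\psi'(q)$. By convexity each summand is at least $\psi(q)-\bar uq$. By~\eqref{eq:F0}, $F_0(2\alpha\bar u)\ge\alpha\bar uq-I(q)$. Hence $\liminf F(p,0)\ge\alpha\psi(q)-I(q)$.

For the upper bound, let $\psi_\eta(x)=\psi((1-\eta)x)\le\psi(x)$ and take $U=\psi_\eta'$. Let $q$ attain the maximum in~\eqref{eq:F0} at $r=2\alpha\bar u$. Convexity gives $\psi_\eta(Q_m)-u_mQ_m\le\psi_\eta(q)-u_mq$. Then~\eqref{eq:sum} yields
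\[
\limsup F(p,0)\le F_\infty(\alpha)+\alpha\|\psi-\psi_\eta\|_\infty+O(\delta)\,.
\]
Let $\delta,\eta\to0$. Together with $\Var H\le C/n$, this proves Proposition~\ref{prop:planted}.

\section{Adding a hard constraint}
\label{app:one}

I prove Lemma~\ref{lem:one}. By adjusting $C$, one may assume that $n$ is large and $t$ is small. Choose $\delta>0$ so that every cap $\{w:w\cdot w'>1-\delta\}$ has $\nu$-measure at most $e^{-(B+3)n}$. Draw $2N\le e^n$ independent samples $w^i$ from $\mean{\cdot}$. With probability at least $1-e^{-n}$, all their mutual overlaps are at most $1-\delta$. Fix such samples, and let $g_1,g_2$ be the rows of $X$.

Choose $b\ge1$ with $a(x)\le b(1+|x|)$, and put $x_N=\sqrt{\delta\log N}/(2b)$. By Markov's inequality, at least $N$ samples have $|g_2\cdot w^i|\le x_N$, except with probability $CN^{-c}$. One of these satisfies the constraint unless all of them have $g_1\cdot w^i\le b(1+x_N)$. By Slepian's inequality, the latter event has probability at most
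\[
\PP\Bigl(\sqrt{1-\delta}\,\gamma_0+\sqrt\delta\max_{1\le i\le N}\gamma_i\le b+\tfrac12\sqrt{\delta\log N}\Bigr)\le CN^{-c}\,.
\]
Here the $\gamma_i$ are independent standard Gaussians, and I used that $\max_i\gamma_i\ge\sqrt{\log N}$ except with probability $C/N$.

Thus $\E[1-(1-\epsilon)\ell]^{2N}\le CN^{-c}+e^{-n}$. On $\{\ell\le1/(4N)\}$ the variable on the left is at least $1/2$. The choice $N=\lfloor\min\{1/(4t),e^n/2\}\rfloor$ proves the lemma.

\section{The limit of weak structure}
\label{app:small}

I derive the expansion of $\ab$ for both problems. Constants in this appendix do not depend on $\epsilon$. Put $\sigma=\sqrt{1-q}$. From~\eqref{eq:S} and the mean value theorem, or from~\eqref{eq:Smargin} and $1-e^{-2y}\le2y$,
\begin{equation}
\psi(q)\le S(q)-1\le C_1\epsilon^2q^2/\sigma\,.
\label{eq:far}
\end{equation}

Let $y=\sqrt q\,G$ and $P=\PP(y+\sigma G'\in K\mid y)$. Then
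\[
\psi(q)=-\log(1-\epsilon)-\frac{\mathcal E}{1-\epsilon}\,,\qquad\mathcal E=\E[-P\log P]\,.
\]
I claim that $\mathcal E/\sigma\to J$ whenever $\epsilon\to0$ and $\sigma/\epsilon\to0$. By symmetry restrict to $y_1>0$, and substitute $y_1=a(y_2)+\sigma s$. The Lipschitz constant of $a$ tends to zero, and $a(y_2)/\sigma\to\infty$ for $y_2\ne0$. Hence $P\to\Phi(s)$, while the density of $y_1$ stays bounded and tends to $(2\pi)^{-1/2}$. The point $y$ is at distance at least $\sigma|s|/2$ from the boundary of $K$, so
\[
-P\log P\le\sqrt{\min\{P,1-P\}}\le e^{-s^2/16}\,.
\]
Dominated convergence proves the claim.

Thus, for every small $\delta>0$, there is $\eta>0$ such that, for $\epsilon\le\eta$ and $\sigma\le\eta\epsilon$,
\begin{equation}
|\psi(q)+\log(1-\epsilon)+J\sigma|\le\delta J\sigma\,.
\label{eq:near}
\end{equation}
Let $\alpha\epsilon=\Lambda+\log\Lambda+b$ with $b$ fixed, and consider three ranges of $\sigma$.

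If $\sigma\ge4C_1\alpha\epsilon^2$, then~\eqref{eq:far} gives $\alpha\psi\le q^2/4\le I$.

If $\eta\epsilon\le\sigma\le4C_1\alpha\epsilon^2$, then monotonicity of $\psi$ and~\eqref{eq:near} give $\alpha\psi\le(1-J\eta/2)\alpha\epsilon$ for small $\epsilon$. Here $I\ge\Lambda-\log\Lambda-C$, so again $\alpha\psi\le I$.

If $\sigma\le\eta\epsilon$, then $\alpha\psi-I$ lies between the two values
\[
\alpha\epsilon+\tfrac12+\log\sigma-(1\pm\delta)J\alpha\sigma+o(1)\,.
\]
These are largest at $\sigma=1/[(1\pm\delta)J\alpha]$, which belongs to this range for small $\epsilon$. Since $\log\alpha=\Lambda+\log\Lambda+o(1)$, the maximum equals $b-\frac12-\log J+O(\delta)+o(1)$.

Hence, for small $\epsilon$, $F_\infty(\alpha)=0$ if $b<\frac12+\log J$, and $F_\infty(\alpha)>0$ if $b>\frac12+\log J$. This completes the proof of Theorem~\ref{thm:main}(v).

\end{document}
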